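\documentclass[letterpaper, DIV=15]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Short Proof of Digit Mixing under Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random number with independent binary digits, the $n$-th of which has variance $v_n$, and let $P$ be a real polynomial of degree $d\ge2$. Manai proved that $P(X)$ is almost surely absolutely normal if $v_n\ge(\log n)^{\Gamma}n^{-(d-1)/d}$ for a large enough exponent $\Gamma=\Gamma(d)$. We give a short, self-contained proof which needs only $v_n\ge(A\log\log n/n)^{(d-1)/d}$ with an explicit constant $A=A(d)$. In particular, every $\Gamma>0$ is admissible. The triangularization in the original argument is replaced by a simple induction, which rests on the positivity of certain Fourier transforms.

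\smallskip\noindent
{\small\textbf{Keywords:} Digit mixing, normal numbers, Weyl differencing, Fourier decay\\
\textbf{MSC:} 11K16; 11K06; 42A38; 60F15}
\end{abstract}

\section{Introduction}

Call a real number normal in base $b\ge2$ if, for each $k$, all $b^k$ words of length $k$ are asymptotically equally frequent among its base-$b$ digits, and absolutely normal if this holds for all integers $b\ge2$. By a theorem of Borel \cite{Borel}, the numbers which are not absolutely normal form a Lebesgue null set. Numbers with very few nonzero binary digits belong to this set. One may ask how many nonzero digits it takes for a nonlinear map to produce a normal number from such an input.

Manai \cite{Manai} studied this question for the random number
\[
X=\sum_{n\ge1}\xi_n2^{-n},
\]
where the $\xi_n\in\{0,1\}$ are independent, with $p_n:=\Prob(\xi_n=1)$ and variance $v_n:=p_n(1-p_n)$. When $X^d$ is multiplied out, the coefficient of $2^{-s}$ counts the $d$-tuples of nonzero digits whose positions add up to $s$. For $p_n$ of order $n^{-(d-1)/d}$, the expected count is of order one, so this is the natural threshold. The main theorem of that paper, \cite[Theorem~1.1]{Manai}, provides an exponent $\Gamma_0=\Gamma_0(d)$ such that $P(X)$ is almost surely absolutely normal for every real polynomial $P$ of degree $d\ge2$, provided that
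\begin{equation}\label{eq:manai}
v_n\ge(\log n)^{\Gamma_0}\,n^{-(d-1)/d}\qquad\text{for all large }n.
\end{equation}
The purpose of this note is to give a simpler proof. It also gives a stronger statement.

\begin{theorem}\label{thm:main}
Let $P\in\R[x]$ have degree $d\ge2$, and put $A:=2^{3d+4}d^2$. If
\begin{equation}\label{eq:hyp}
v_n\ge\left(\frac{A\log\log n}{n}\right)^{(d-1)/d}\qquad\text{for all large }n,
\end{equation}
then $P(X)$ is almost surely absolutely normal. In particular, \eqref{eq:manai} is sufficient for every $\Gamma_0>0$.
\end{theorem}

Some unbounded factor is needed in \eqref{eq:hyp}: for rational $P$ and $p_n\sim Cn^{-(d-1)/d}$, the number $P(X)$ is almost surely not normal in base $2$ by \cite[Theorem~1.2]{Manai}. We do not know whether every factor tending to infinity suffices.

\subsection{A Fourier bound}

Write $e(u):=\exp(2\pi\mathrm iu)$. Theorem~\ref{thm:main} follows by a standard argument from the next estimate.

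\begin{prop}\label{prop:fourier}
Let $P\in\R[x]$ have degree $d\ge2$ and leading coefficient $a_d$. Let $H\ge2d$ and $s\ge1$ be integers such that $v_i\ge H^{-(d-1)/d}$ for $H<i\le s$. Then, for every real $t$ with $2^{s-2}\le|d!\,a_dt|<2^{s-1}$,
\[
|\E e(tP(X))|\le\exp\bigl(-2^{-3d-1}L\bigr),\qquad\text{where } L:=\left\lfloor\frac{s}{2d^2H}\right\rfloor .
\]
\end{prop}

As in \cite{Manai}, the cancellation comes from $d$-tuples of fair digits whose positions add up to $s$. Differencing turns the phase into a product of $d$ independent sums, and the difficulty lies in the cross terms between different tuples. In \cite[Proposition~3.3, Lemmas~3.4 and~3.5]{Manai} they are handled by a hierarchy of scales which makes the coefficients almost triangular in the lexicographic order. This is followed by a perturbation estimate and by a propagation argument through $d-1$ levels, each with a concentration bound.

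We need none of these steps. We only ask that the tuples increase in each of their first $d-1$ entries. The first tuple then dominates the first $d-1$ sums and saves a constant factor. Once its digits are fixed, it merely shifts these sums by constants, and a positivity argument shows that such shifts can be discarded. The tuples can therefore be removed one at a time, with no error terms.

\subsection{Overview of related literature}

The closest work is \cite{Manai}, and we keep its general plan. The extraction of fair digits, the second-moment search for tuples with a prescribed sum, and the use of differencing all come from there, although we prove everything we use. What is new is Proposition~\ref{prop:chain} and the block construction which it permits.

Differencing goes back to Weyl \cite{Weyl}. Lemma~\ref{lem:shift} is a real-variable version of an observation of Lovett \cite[Lemma~2.1]{Lovett}, who showed that lower-order terms cannot increase the bias of a multilinear form over a finite field. The passage from Fourier decay to almost sure normality is due to Davenport, Erd\H{o}s and LeVeque \cite{DEL}.

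For constant $p_n\in(0,1)$, the law of $X$ is self-similar. Power Fourier decay for nonlinear images of self-similar measures was discovered by Kaufman \cite{Kaufman} and extended in \cite{MS,ACWW,BB}. For polynomial images of $X$, Proposition~\ref{prop:fourier} with a large fixed $H$ gives power decay whenever $\liminf v_n>0$.

\section{Proof of Theorem~\ref{thm:main}}

We first bound the exponential sum attached to an increasing family of tuples. We then set up disjoint layers of tuples and show that each layer contains a tuple of fair digits with probability at least $2^{-d}$. Together, these facts give Proposition~\ref{prop:fourier}, and Weyl's criterion finishes the proof.

\subsection{Analytic tools}

The first lemma is Weyl differencing for independent summands.

\begin{lemma}\label{lem:weyl}
Let $d\ge1$, and let $f$ be a real polynomial whose $d$-th derivative is the constant $T$. Let $Y_1,Y_1',\dots,Y_d,Y_d'$ be independent real random variables, with $Y_j'$ distributed as $Y_j$, and put $\Delta_j:=Y_j-Y_j'$. Then
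\[
|\E e(f(Y_1+\dots+Y_d))|^{2^d}\le\E e(T\Delta_1\cdots\Delta_d).
\]
\end{lemma}

\begin{proof}
For $d=1$ both sides equal $|\E e(TY_1)|^2$. For $d\ge2$, put $Z:=Y_1+\dots+Y_{d-1}$ and $g(x):=f(x+Y_d)-f(x+Y_d')$. By Cauchy--Schwarz,
\[
|\E e(f(Z+Y_d))|^2\le\E_Z\bigl|\E_{Y_d}e(f(Z+Y_d))\bigr|^2=\E e(g(Z))\le\E_{Y_d,Y_d'}\bigl|\E_Ze(g(Z))\bigr|.
\]
Raise this to the power $2^{d-1}$ and use Jensen's inequality. For fixed $Y_d,Y_d'$, the $(d-1)$-th derivative of $g$ is the constant $T\Delta_d$, so the claim follows by induction.
\end{proof}

The second lemma is the positivity argument.

\begin{lemma}\label{lem:shift}
Let $R_1,\dots,R_d$ be independent real random variables with $\E e(wR_j)\ge0$ for all $w\in\R$ and all $j$. Then, for all real $T,u_1,\dots,u_d$,
\[
\bigl|\E e\bigl(T(u_1+R_1)\cdots(u_d+R_d)\bigr)\bigr|\le\E e(TR_1\cdots R_d).
\]
\end{lemma}

\begin{proof}
Put $\psi_j(w):=\E e(wR_j)\ge0$. If $W$ is independent of $R_j$, then
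\[
|\E e(W(u_j+R_j))|=\bigl|\E[e(Wu_j)\psi_j(W)]\bigr|\le\E\psi_j(W)=\E e(WR_j).
\]
Apply this for $j=1,\dots,d$ in turn, with $W$ equal to $T$ times the other $d-1$ factors.
\end{proof}

From now on $d\ge2$. Let $U$ denote the difference of two independent fair bits, so that
\[
|U|\le1,\qquad\Prob(U\ne0)=\tfrac12,\qquad\E e(wU)=\cos^2(\pi w)\ge0 .
\]
A \emph{chain} of length $m\ge0$ and sum $s$ is a sequence of tuples $(i_{1,k},\dots,i_{d,k})\in\N^d$, $1\le k\le m$, each with sum $s$, such that
\begin{equation}\label{eq:chain}
i_{j,k+1}\ge i_{j,k}+2d\qquad(1\le j<d,\ 1\le k<m).
\end{equation}
The following estimate is the heart of the proof.

\begin{prop}\label{prop:chain}
Let $2^{s-2}\le|T|<2^{s-1}$. Given a chain of length $m$ and sum $s$, put $\Delta_j:=\sum_{k=1}^m2^{-i_{j,k}}U_{j,k}$, where the $U_{j,k}$ are independent copies of $U$. Then
\[
\E e(T\Delta_1\cdots\Delta_d)\le(1-2^{-d-1})^m .
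\]
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Split off the first tuple by writing
\[
\Delta_j=2^{-i_j}U_j+R_j,\qquad i_j:=i_{j,1},\quad U_j:=U_{j,1}.
\]
The Fourier transform of each $R_j$ is a product of squared cosines, hence nonnegative. Put $W:=T\Delta_1\cdots\Delta_{d-1}$ and $\psi(w):=\E e(wR_d)\ge0$. Averaging over $\Delta_d$ gives
\begin{equation}\label{eq:average}
\E e(T\Delta_1\cdots\Delta_d)=\E\bigl[\cos^2(\pi2^{-i_d}W)\,\psi(W)\bigr].
\end{equation}

We first bound the cosine on the event $G:=\{U_1\cdots U_{d-1}\ne0\}$, which has probability $2^{1-d}$. For $j<d$, condition \eqref{eq:chain} gives $2^{i_j}|R_j|\le1/(4^d-1)\le1/(4d)$. On $G$, the product $\prod_{j<d}|U_j+2^{i_j}R_j|$ therefore lies between $(1-\frac1{4d})^{d-1}\ge\frac34$ and $(1+\frac1{4d})^{d-1}\le\frac43$. Since $i_1+\dots+i_d=s$, we obtain
\[
2^{-i_d}|W|=2^{-s}|T|\prod_{j<d}|U_j+2^{i_j}R_j|\in\Bigl[\frac3{16},\frac23\Bigr]\subset\Bigl[\frac16,\frac56\Bigr]\qquad\text{on }G.
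\]
Thus $\cos^2(\pi2^{-i_d}W)\le1-\frac14\mathbf 1_G$.

Next we fix $U_1,\dots,U_{d-1}$, which determine $G$. Lemma~\ref{lem:shift}, with $u_j=2^{-i_j}U_j$ for $j<d$ and $u_d=0$, and the induction hypothesis for the remaining $m-1$ tuples give
\[
\E[\psi(W)\mid U_1,\dots,U_{d-1}]\le\E e(TR_1\cdots R_d)\le(1-2^{-d-1})^{m-1}.
\]
As $\psi\ge0$, the right side of \eqref{eq:average} is at most $(1-\frac14\Prob(G))(1-2^{-d-1})^{m-1}=(1-2^{-d-1})^m$.
\end{proof}

\subsection{A block construction}

Let $H$, $s$ and $L$ be as in Proposition~\ref{prop:fourier}. We may assume $L\ge1$, since otherwise that proposition is trivial. For $0\le k<L$, define the $k$-th \emph{layer}
\[
\mathcal T_k:=\bigl\{(i_1,\dots,i_d)\in\Z^d:\ i_1+\dots+i_d=s,\quad(dk+j)H<i_j\le(dk+j+1)H\ \text{ for }1\le j<d\bigr\}.
\]
It contains exactly $H^{d-1}$ tuples.

\begin{lemma}\label{lem:layers}
All entries of these tuples lie in $(H,s]$, and each position occurs in at most one layer and in at most one coordinate. Tuples from distinct layers, listed in the order of their layers, form a chain.
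\end{lemma}

\begin{proof}
The blocks containing the first $d-1$ entries are pairwise disjoint and lie in $(H,dLH]\subset(H,\frac s{2d}]$. Hence the last entry lies in $(\frac s2,s)$, to the right of all these blocks. When we pass from any tuple to any tuple of a later layer, each of the first $d-1$ entries grows by more than $(d-1)H\ge2d$. This gives \eqref{eq:chain} and shows that the last entry strictly decreases.
\end{proof}

\subsection{Extraction of fair digits}

Put $\lambda:=H^{-(d-1)/d}$. For $H<i\le s$ we have $\lambda\le v_i\le\min(p_i,1-p_i)$, so these digits can be sampled in two stages. First, declare each such position \emph{active} with probability $\lambda$, independently. Then sample the digits independently, with parameter $\frac12$ at an active position and with parameter $(p_i-\lambda/2)/(1-\lambda)\in[0,1]$ at an inactive one. This does not change the law of $X$. We call a tuple active if all its entries are.

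\begin{lemma}\label{lem:active}
The $L$ events ``$\mathcal T_k$ contains an active tuple'' are independent, and each has probability at least $2^{-d}$.
\end{lemma}

\begin{proof}
They are independent because distinct layers use disjoint sets of positions. Let $M$ be the number of active tuples in $\mathcal T_k$. Then $\E M=H^{d-1}\lambda^d=1$.

Fix $\tau\in\mathcal T_k$ and a set $J\subset\{1,\dots,d\}$ of size $u\ge1$. At most $H^{u-1}$ tuples of $\mathcal T_k$ differ from $\tau$ exactly in the coordinates in $J$, because the sum condition determines the coordinate $\max J$ from the others. Given that $\tau$ is active, each of them is active with probability $\lambda^u$. So $J$ contributes at most $H^{u-1}\lambda^u=H^{u/d-1}\le1$ to $\E[M\mid\tau\text{ active}]$. The empty set, which corresponds to $\tau$ itself, contributes $1$. Therefore
\[
\E M^2=\sum_{\tau\in\mathcal T_k}\Prob(\tau\text{ active})\,\E[M\mid\tau\text{ active}]\le2^d,
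\]
and Cauchy--Schwarz gives $\Prob(M>0)\ge(\E M)^2/\E M^2\ge2^{-d}$.
\end{proof}

\subsection{The Fourier decay estimate}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
From every layer which contains an active tuple, select one by a fixed rule depending only on the set of active positions. By Lemma~\ref{lem:layers}, the selected tuples form a chain $(i_{1,k},\dots,i_{d,k})_{k=1}^m$ of random length $m$, and its $dm$ entries are distinct.

Let $\mathcal F$ be generated by the set of active positions and by the digits at all unselected positions. Given $\mathcal F$, the selected digits are independent fair bits, and
\[
X=x_0+Y_1+\dots+Y_d,\qquad Y_j:=\sum_{k=1}^m2^{-i_{j,k}}\xi_{i_{j,k}},
\]
with $x_0$ fixed. Apply Lemma~\ref{lem:weyl} to $f(x)=tP(x_0+x)$, for which $T=d!\,a_dt$. The resulting differences $\Delta_j$ are those of Proposition~\ref{prop:chain}. Hence, by Bernoulli's inequality,
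\[
\bigl|\E[e(tP(X))\mid\mathcal F]\bigr|\le(1-2^{-d-1})^{m/2^d}\le(1-2^{-2d-1})^m .
\]
By Lemma~\ref{lem:active}, $m$ is a sum of $L$ independent indicators, each of mean at least $2^{-d}$. Taking expectations gives
\[
|\E e(tP(X))|\le\bigl(1-2^{-d}\cdot2^{-2d-1}\bigr)^L\le\exp\bigl(-2^{-3d-1}L\bigr).\qedhere
\]
\end{proof}

\subsection{Completing the proof}

We use Weyl's criterion in the following form \cite[Chapter~1, Theorems~2.1 and~8.1]{KN}: a real number $y$ is normal in base $b$ if and only if $\frac1N\sum_{n=1}^Ne(hb^ny)\to0$ for every nonzero integer $h$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|t|$ be large. Define the integer $s$ by $2^{s-2}\le|d!\,a_dt|<2^{s-1}$, and put $H:=\lceil s/(A\log\log s)\rceil$, which tends to infinity with $|t|$. The right side of \eqref{eq:hyp} is eventually decreasing in $n$, so
\[
v_i\ge\left(\frac{A\log\log s}{s}\right)^{(d-1)/d}\ge H^{-(d-1)/d}\qquad(H<i\le s).
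\]
Moreover, $L\sim A\log\log s/(2d^2)=2^{3d+3}\log\log s$, so $L\ge2^{3d+2}\log\log s$ for large $|t|$. Proposition~\ref{prop:fourier} now yields
\begin{equation}\label{eq:decay}
|\E e(tP(X))|\le(\log s)^{-2}=O\bigl((\log\log|t|)^{-2}\bigr).
\end{equation}

Fix integers $b\ge2$ and $h\ne0$, and put $S_N:=\frac1N\sum_{n=1}^Ne(hb^nP(X))$. Then
\[
\E|S_N|^2=\frac1{N^2}\sum_{n,n'=1}^N\E e\bigl(h(b^n-b^{n'})P(X)\bigr).
\]
At most $2N$ pairs have $n=n'$ or $\max(n,n')\le\sqrt N$. All other pairs satisfy $|h(b^n-b^{n'})|\ge2^{\sqrt N-1}$, so \eqref{eq:decay} gives $\E|S_N|^2=O((\log N)^{-2})$.

Along $N_r:=\lceil\exp(r^{2/3})\rceil$ these bounds are summable. Hence $\sum_r|S_{N_r}|^2<\infty$, and so $S_{N_r}\to0$, almost surely. For $N_r\le N\le N_{r+1}$ we have $|S_N|\le|S_{N_r}|+(N_{r+1}-N_r)/N_r$, and $N_{r+1}/N_r\to1$. Thus $S_N\to0$ almost surely. There are only countably many pairs $(b,h)$, so $P(X)$ is almost surely absolutely normal.

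Finally, \eqref{eq:manai} with any $\Gamma_0>0$ implies \eqref{eq:hyp}, because $(\log n)^{\Gamma_0}\ge(A\log\log n)^{(d-1)/d}$ for large $n$.
\end{proof}

\end{document}
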